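\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\newtheorem{examples}[proposition]{Examples}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Db}{\mathcal D^b}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
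\newcommand{\soc}{\operatorname{soc}}

\begin{document}

\title{Derived equivalences of almost gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify almost gentle algebras without forks up to derived equivalence, in arbitrary global dimension. An almost gentle algebra is obtained from a gentle algebra by identifying vertices, and so it determines a graded branched surface. We show that two such algebras are derived equivalent if and only if their branched surfaces agree after sliding the branch arcs along the boundary, where the branch arcs lying on a cycle of relations have to stay in place. The main step is to recognise the branch arcs in the Auslander--Reiten quiver of the trivial extension. The result decides in particular when two almost gentle algebras without forks that have the same trivial extension are derived equivalent.
\end{abstract}

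\maketitle

\section{Introduction}

This paper extends the derived equivalence classification of gentle algebras to the almost gentle algebras of Green and Schroll \cite{GS}. These are the quadratic monomial algebras in which each arrow has at most one non-zero continuation on either side. They include all algebras $KQ/I$ with radical square zero, and most of them are wild. We exclude one local configuration, called a fork: a vertex of valency three that is joined to two leaves.

The derived category of a gentle algebra is modelled by a marked surface with a line field \cite{HKK,LP,OPS}. Amiot, Plamondon and Schroll \cite{APS} and Opper \cite{O} proved that this surface is a complete derived invariant. Their proofs use the description of all indecomposable objects by curves, which has no counterpart for wild algebras. For path algebras of acyclic quivers, Happel \cite{H} showed that the derived equivalence classes are generated by reflections. Our classification combines these two pictures.

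Much less is known about almost gentle algebras. Green and Schroll showed that their trivial extensions are Brauer configuration algebras and left two questions open. The first, on the converse of this statement, has been answered by Chen and Xing \cite{CX}. The second asks how the algebras with a given trivial extension are related. Aoki and Zhang \cite{AZ} constructed derived equivalences of Brauer configuration algebras from flips. We know of no published complete derived invariant for almost gentle algebras.

In Section 2 we call a vertex of $A$ a junction if the maximal paths pass through it at least three times. Separating the passes through each junction gives a gentle algebra $A'$. The new vertices correspond to boundary segments of the surface of $A'$, and gluing these segments back together gives a branched surface. We also define slides, which move all the segments of a junction along the boundary by the same amount.

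In Section 3 we show that slides induce derived equivalences, and that an equivalence which preserves the junctions comes from the gentle algebras. We glue derived categories as is done for surfaces in \cite{DK} and for gentle and skew-gentle algebras in \cite{BD}.

In Sections 4 and 5 we use a version of Green's walk \cite{Gr} to describe the Auslander--Reiten components that contain the simple modules at the junctions. In Section 6 we prove that the trivial extension has no other components of wild tree class, leaving aside a family of piecewise hereditary algebras. The model for this is Ringel's theorem on regular components of wild hereditary algebras \cite{Rin}, together with Kerner's vanishing lemma \cite{Ke}. In place of vanishing we prove a linear bound on morphism spaces modulo the junctions, and we compare it with an exponential lower bound of Golod--Shafarevich type.

Section 7 contains the main result, Theorem \ref{main}, and its geometric form, Corollary \ref{surface}. Two almost gentle algebras without forks are derived equivalent exactly when the branched surface of one is isomorphic to a slide of the branched surface of the other. For these algebras this answers the second question of Green and Schroll as far as derived equivalence is concerned. The answer takes a very simple form when every vertex is a junction. We do not classify the algebras with forks.

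\section{Junctions, pages and slides}

This section introduces the data that enter the classification.

Throughout, $K$ is an algebraically closed field, modules are finite dimensional right modules and $D=\Hom_K(-,K)$. We write $S_v$ and $P_v$ for the simple and the projective module at $v$, and $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$. Derived equivalences are taken to be standard, which does not change their effect on objects \cite{Ri2}. For an indecomposable $X$, let $\alpha(X)$ be the number of indecomposable summands in the middle term of the Auslander--Reiten triangle ending at $X$.

Let $A=KQ/I$ be a connected almost gentle algebra with at least one arrow. Each arrow lies in exactly one maximal path. A \emph{pass} through a vertex $v$ is an occurrence of $v$ in a maximal path, and the \emph{valency} of $v$ is the number of passes through $v$. Thus $A$ is gentle if and only if all valencies are at most two.

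\begin{definition}
A \emph{junction} is a vertex of valency at least three, and the passes through it are its \emph{legs}. We write $J$ for the set of junctions, $\cL$ for the set of legs and $v(h)$ for the vertex of a pass $h$. The gentle algebra $A'$ is obtained by replacing each junction by one vertex for each of its legs, keeping the arrows and the maximal paths. The blocks of $A'$ are the \emph{pages} of $A$.
\begin{enumerate}
\item A page whose quiver is a tree is \emph{pendant} if it contains exactly one leg, and is a \emph{bridge} if it contains exactly two. A leg is called pendant if its page is.
\item $A$ is a \emph{star} if all its pages are pendant.
\item A \emph{fork} is a junction of valency three, two of whose legs lie in pendant pages with only one arrow.
\item A junction is \emph{anchored} if it lies on a cycle of relations, that is, on an oriented cycle in which any two cyclically consecutive arrows have their product in $I$.
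\end{enumerate}
\end{definition}

So $A$ is the subalgebra $A'\times_{K^{\cL}}K^J$ of $A'$, and $\rad A=\rad A'$. If $A$ is not a star, then every junction has a leg that is not pendant. For $Z\subseteq J$ let $A_Z$ be the intermediate algebra in which only the junctions in $Z$ are glued.

\begin{lemma}\label{presentation}
Isomorphic quadratic monomial algebras have isomorphic quivers with relations.
\end{lemma}

\begin{proof}
Pass to the associated graded algebras. We obtain two bases of the arrow spaces $V_{uv}$, in each of which the space of relations is spanned by monomials. The two diagonal tori are maximal tori of the stabiliser of this space in $\prod\operatorname{GL}(V_{uv})$, so they are conjugate in it. A conjugating element matches the two bases up to scalars.
\end{proof}

\begin{lemma}\label{gorenstein}
Suppose that no junction in $Z$ is anchored. Then $A_Z$ is Gorenstein. The simple $A_Z$-modules at $Z$ and at the vertices of valency one are perfect, and so are the restrictions of perfect complexes over $A'$.
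\end{lemma}

\begin{proof}
The minimal resolution of $S_v$ is indexed by the paths from $v$ all of whose subpaths of length two are relations. An infinite such path contains a cycle of relations, and all vertices of this cycle have valency two. At such a vertex an arrow has at most one predecessor with which it forms a relation. So the path already starts on the cycle, and $v$ has valency two. This proves the claim on simple modules.

The quotient $A'/A_Z$ is a sum of modules $S_z$ with $z\in Z$, so $A'$ is perfect over $A_Z$. Since $A'$ is Gorenstein \cite{GR}, the sequence $0\to D(A'/A_Z)\to DA'\to DA_Z\to0$ shows that $DA_Z$ is perfect. The same holds on the other side.
\end{proof}

Let $\Lambda=T(A)$ be the trivial extension. By \cite[Theorem 4.3]{GS}, its quiver is obtained by closing each maximal path to a cycle with one new arrow. A path is non-zero only if it follows one of these cycles for at most one turn, and all full turns at a vertex are equal.

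A \emph{half-edge} is either a pass or a \emph{trivial} half-edge, of which we add one at each vertex of valency one. Let $\rho$ be the permutation that sends a pass to the next one on its cycle and fixes the trivial half-edges. A pass $g$ gives an arrow $\alpha_g\colon v(g)\to v(\rho g)$. The \emph{hook} $H_g$ is the uniserial module with composition factors at $v(g),v(\rho g),\dots,v(\rho^{-1}g)$. For a pass $g$ through $v$ we have $\alpha_g\Lambda\cong H_{\rho g}$. With $U_g=\rad H_g$ there are exact sequences
\begin{equation}\label{hooks}
0\to U_g\to H_g\to S_v\to0,\qquad 0\to S_v\to H_{\rho g}\to U_g\to0 .
\end{equation}
Since $\rad P_v/\soc P_v=\bigoplus U_g$, their classes are, up to sign, the components of an Auslander--Reiten triangle
\begin{equation}\label{AR}
\Omega S_v\longrightarrow\bigoplus_{g\text{ a pass through }v}U_g\longrightarrow\Omega^{-1}S_v\longrightarrow S_v .
\end{equation}
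In particular $\alpha(S_v)$ is the valency of $v$.

Put $\bar g=g$ if $g$ is a leg, and otherwise let $\bar g$ be the other half-edge at $v(g)$. Let $\phi g=\rho\bar g$. Then $\Omega H_g\cong H_{\phi g}$ if $g$ is not a leg. For a leg $h$, let $\ell(h)\ge1$ be minimal such that $h^+=\phi^{\ell(h)}h$ is a leg.

A \emph{weighting} is a rational function $\omega$ on the half-edges with sum $1$ on each $\rho$-orbit. It grades $\Lambda$ by $\deg\alpha_g=\omega(g)$. We put
\[ w(h)=\sum_{i=0}^{\ell(h)-1}\omega(\overline{\phi^ih}). \]
The \emph{standard} weighting has $A$ in degree $0$ and $DA$ in degree $1$. For this weighting we write $r(h)$ in place of $w(h)$.

Let $\cS_A$ be the stable category of graded $\Lambda$-modules for the standard weighting. Its Serre functor $\nu$ is $\Omega$ followed by lowering degrees by one. We use the following known facts.
\begin{itemize}
\item $\Db(A)$ is a full triangulated subcategory of $\cS_A$, and equals it if $A$ has finite global dimension. For perfect $X$ we have $\nu X\cong X\otimes_A^{\mathbf L}DA$ \cite{H}.
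\item If $T$ is a tilting complex over $A$ with endomorphism ring $B$, then $T\otimes_A\Lambda$ is a tilting complex with endomorphism ring $T(B)$ \cite{Ri1}. So a derived equivalence extends compatibly to the graded and the ungraded stable categories.
\item For any weighting, forgetting the grading preserves indecomposables and Auslander--Reiten triangles, and an indecomposable has at most one grading up to shift \cite{GG}.
\end{itemize}

\begin{lemma}\label{boundary}
For a leg $h$, the simple $A'$-module $S_h$ is perfect and $\alpha(S_h)=1$.
\begin{enumerate}
\item We have $\nu^{r(h)+1}S_h\cong S_{h^+}[\ell(h)-r(h)]$, and no smaller positive power of $\nu$ takes $S_h$ to a shift of the simple module at a leg.
\item Let $M=\nu^iS_h$ and $M'=\nu^{i'}S_{h'}$. If $\Hom^*(M,M')\ne0$, then $M'$ is a shift of $M$ or of $\nu M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex $h$ has valency one in $A'$. Over $T(A')$ we have $\Omega^iS_h=H_{\phi^ih}$ for $1\le i\le\ell(h)$. The last of these modules is $P_{h^+}/\soc$, generated in degree $r(h)$. So the next syzygy is $S_{h^+}$ in degree $r(h)+1$, which gives (1). For (2) we may take $M'=S_{h'}$. All shifts of $M$ are hooks. The only hooks with top $S_{h'}$ are $S_{h'}$ and $P_{h'}/\soc=\nu^{-1}S_{h'}$.
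\end{proof}

\begin{definition}
A \emph{slide} is a function $n\colon J\to\mathbb Z$ that vanishes on the anchored junctions and satisfies
\[ r(h)+n(v(h^+))-n(v(h))\ge0\qquad\text{for every leg }h. \]
We put $S_h^n=\nu^{n(v(h))}S_h\in\Db(A')$.
\end{definition}

By Lemma \ref{boundary}(1), the inequalities say that the legs neither collide nor overtake each other. In particular the objects $S^n_h$ are pairwise distinct up to shift.

\section{Gluing and sliding}

This section compares $\Db(A)$ with $\Db(A')$. All categories carry their usual dg enhancements.

Let $M=(M_h)$ be a finite family of objects of a dg category $\cC$, with the index set divided into classes $v$. Let $\cC(M)$ be the perfect derived category of the homotopy pushout of $\cC\leftarrow\coprod_hK\to\coprod_vK$. It comes with a functor $j\colon\cC\to\cC(M)$ and objects $S_v\cong jM_h$ for $h\in v$. The gluing can be done in stages. Its result does not change if all $M_h$ in one class are shifted by the same integer.

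By the universal property \cite{T}, a dg module over the pushout is a dg module over $\cC$ together with identifications of its values at the $M_h$ within each class. Write $X_v$ for the value of a module $X$ at $S_v$. We obtain a triangle
\begin{equation}\label{MV}
\RHom(X,Y)\to\RHom(j^*X,j^*Y)\oplus\bigoplus_v\Hom_K(X_v,Y_v)\to\bigoplus_v\bigoplus_{h\in v}\Hom_K(X_v,Y_v)\to .
\end{equation}

The category $\Db(A)$ is the perfect derived category of the cobar construction of $A$. This is the free dg category on $D(\rad A)[-1]$ whose objects are the simple modules. As $\rad A=\rad A'$, it arises from the cobar construction of $A'$ by identifying objects. Hence
\[ \Db(A)\simeq\Db(A')\bigl((S_h)_{h\in\cL}\bigr), \]
and the objects $S_v$ are the simple modules at the junctions. The same holds for each $A_Z$.

We call $Y$ a \emph{Serre dual} of $X$ if $\Hom(X,-)\cong D\Hom(-,Y)$. An object $X$ of $\Db(A)$ has a Serre dual exactly when it is perfect, and the dual is then $\nu X$.

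\begin{lemma}\label{serre}
Let $X\in\cC$ satisfy $\Hom^*(X,M_h)=0$ for all $h$. Then $\Hom^*(jX,jW)=\Hom^*(X,W)$ for all $W\in\cC$. If $Y$ is a Serre dual of $X$, then $jY$ is a Serre dual of $jX$.
\end{lemma}

\begin{proof}
Suppose that $\Hom^*(M_h,Y)=0$ for all $h$. By \eqref{MV}, the module represented by $Y$, extended by zero, is $jY$. Hence $\Hom^*(jW,jY)=\Hom^*(W,Y)$. The first claim is the dual statement. Both statements apply to $X$ and its Serre dual $Y$. So the trace on $\Hom(jX,jY)=\Hom(X,Y)$ induces a map $\Hom(jX,-)\to D\Hom(-,jY)$ that is bijective on the generators $jW$, and hence everywhere.
\end{proof}

From now on $\cC=\Db(A')$.

\begin{proposition}\label{sliding}
For every slide $n$ there is an equivalence $\cC(S^n)\simeq\Db(A)$ which takes $S_v$ to $\nu^{n(v)}S_v$ for all $v\in J$.
\end{proposition}

\begin{proof}
Pass from $0$ to $\min(n,0)$ through the functions $\max(\min(n,0),-c)$, and then to $n$ through the functions $\min(n,c)$, for $c=1,2,\dots$. All these functions are slides. So it suffices to compare two slides $n$ and $n'$ such that $n$ is constant on a set $Z$, while $n'-n$ is the indicator function of $Z$. We construct an equivalence $\cC(S^{n'})\to\cC(S^n)$ that fixes $S_v$ for $v\notin Z$ and takes $S_z$ to a Serre dual of $S_z$ for $z\in Z$.

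Put $M=S^{n'}$, and let $h$ and $h'$ be legs with $v(h)\notin Z$ and $v(h')\in Z$. Then $M_{h'}$ is not a shift of $M_h$ because $n'$ is a slide, and it is not a shift of $\nu M_h$ because $n$ is a slide. By Lemma \ref{boundary}, $\Hom^*(M_h,M_{h'})=0$.

First glue only the junctions in $Z$. Their legs have all been moved by the same power of $\nu$, so the result is equivalent to $\Db(A_Z)$. No junction in $Z$ is anchored, so $\nu$ is an autoequivalence of $\Db(A_Z)$ by Lemma \ref{gorenstein}. Lemma \ref{serre} gives $\nu jM_h\cong j\nu M_h$. Hence $\nu$ induces an equivalence from $\cC(M)$ to the gluing of $\Db(A_Z)$ along the $j\nu M_h$, which is $\cC(\nu S^n)\simeq\cC(S^n)$.

This equivalence fixes $S_v$ for $v\notin Z$ and takes $S_z$ to the image of $\nu S_z\in\Db(A_Z)$. Since $\Hom^*(S_z,\nu jM_h)=D\Hom^*(jM_h,S_z)=0$, that image is a Serre dual of $S_z$ by Lemma \ref{serre}.
\end{proof}

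The next result recovers the pages from the junctions.

\begin{proposition}\label{cutting}
Let $M_h=S^n_h[m(v(h))]$ for a slide $n$ and a function $m\colon J\to\mathbb Z$. Let $B$ be almost gentle, and suppose that an equivalence $\cC(M)\simeq\Db(B)$ takes the $S_v$ to pairwise distinct simple modules. Then there are a bijection $h\mapsto h'$ from the legs of $A$ to those of $B$, respecting the division into junctions, and an equivalence $\Db(B')\to\cC$ taking $S_{h'}$ to $M_h$.
\end{proposition}

\begin{proof}
For a finite dimensional algebra $R$, the derived category of dg modules over $\Db(R)$ is the homotopy category of injective $R$-modules \cite{Kr}. Passing to minimal complexes, we see that the dg modules whose values have finite dimensional total cohomology form the thick subcategory generated by $DR$.

Let $T\in\cC(M)$ correspond to $DB$. Then $T'=j^*T$ is a bounded complex of injective $A'$-modules. Since $\Hom^*(S_v,T)=K$, the triangle \eqref{MV} shows that $\Hom(T',T'[i])=0$ for $i\ne0$. It also gives an exact sequence
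\[ 0\to B\to R\times K^J\to K^{\cL}\to0,\qquad R=\End(T'). \]
As $B\to K^J$ is onto, so is $R\to K^{\cL}$, and $B=R\times_{K^{\cL}}K^J$. Lifting idempotents gives summands $T'_h$ of $T'$ such that $\Hom^*(M_g,T'_h)$ is $K$ for $g=h$ and zero otherwise.

Let $X$ be any bounded complex of injective $A'$-modules. After adding shifts of the $T'_h$ to $X$, we may assume that $\Hom^*(M_h,X)$ depends only on $v(h)$. Then $X$ extends to a module over the pushout, which lies in the thick subcategory generated by $T$. So $T'$ generates $X$. Hence there is an equivalence $\Db(R)\to\cC$ taking $DR$ to $T'$. Under it the $M_h$ correspond to the simple $R$-modules given by $R\to K^{\cL}$.

The algebras $B$ and $R$ share the ideal $\ker(R\to K^{\cL})$ and have the same radical, so $R$ is basic. It is gentle because gentle algebras are closed under derived equivalence \cite{SZ}. The vertex corresponding to $M_h$ has valency $\alpha(M_h)=1$. Thus $B$ has an almost gentle presentation with junctions $J$ and legs $\cL$, whose pages are the blocks of $R$. Now apply Lemma \ref{presentation}.
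\end{proof}

\begin{lemma}\label{chain}
The derived category of a pendant page or a bridge with $m$ vertices is the perfect derived category of a graded quiver of type $\mathbb A_m$, in such a way that the simple modules at the legs become the projectives at ends of the quiver. In particular a star is derived equivalent to the path algebra of a star-shaped tree, with one arm for each page.
\end{lemma}

\begin{proof}
By \cite{AH} the page is derived equivalent to a path algebra of type $\mathbb A_m$. The simple modules at the legs lie on the border of $\mathbb{ZA}_m$, which consists of $m+1$ objects up to shift. The sections through one of these objects end in $m$ consecutive objects of the opposite border, and these represent all the remaining classes. Choose a suitable section and absorb the shifts into the degrees of the arrows. For a star, the pushout of these path categories is the path category of a tree.
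\end{proof}

\section{The cohomology of the junctions}

In Sections 4 to 6 we assume that $A$ has a junction and is not a star, and we work in the stable category of $\Lambda$. The goal of this section is to show that certain multiplications on the cohomology of the junctions are injective.

Let $\Gamma$ be the quotient of $T(A')$ by the socles of the projectives at the legs. There is an algebra map $\Lambda\to\Gamma$. Its image is $\overline\Lambda=\Lambda/\bigoplus_{v\in J}\soc P_v$, and $\rad\overline\Lambda=\rad\Gamma$. The indecomposable projective $\Gamma$-modules restrict to the $P_v$ with $v\notin J$ and the $H_h$ with $h\in\cL$. The sequences \eqref{hooks} are sequences of $\Gamma$-modules. Restriction turns a class in $\Ext^i_\Gamma(X,Y)$ into a stable map $\Omega^iX\to Y$, which we denote by the same symbol.

\begin{lemma}\label{linear}
For $\Gamma$-modules $X$ and $Y$ we have $\dim\Ext^n_\Gamma(X,Y)=O(n)$.
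\end{lemma}

\begin{proof}
Let $\beta_n(X)=\dim\Ext^n_\Gamma(X,\Gamma/\rad\Gamma)$. The syzygy of a hook is a hook or zero, so $\beta_n\le1$ on hooks. For a simple module $S$, the sequences \eqref{hooks} give $\beta_{n+1}(S)\le\beta_n(U_g)+1\le\beta_{n-1}(S)+2$. Now use composition series.
\end{proof}

\begin{lemma}\label{weights}
There is a weighting for which $d(h)=\ell(h)-2w(h)$ is zero on the legs of bridges and is positive on all other legs that are not pendant.
\end{lemma}

\begin{proof}
Consider a page with $k\ge1$ legs whose quiver has Euler characteristic $\chi$. For any weighting, the sum of $1-2\omega(g)$ over its half-edges is $k-2\chi$. These half-edges are partitioned into the sets $\{\overline{\phi^ih}\mid0\le i<\ell(h)\}$ and the images under $g\mapsto\bar g$ of the $\phi$-orbits without legs. We may transfer weight between two parts that meet a common $\rho$-orbit. Since the page is connected, the total can be distributed among the parts as we please. Take $d(h)=(k-2\chi)/k$.
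\end{proof}

Fix such a weighting. A class in $\Ext^n(S,S')$, with $S$ and $S'$ simple of degree $0$, has \emph{defect} $n-2i$ if it is supported on the generators of $\Omega^nS$ of degree $i$. Defects add under products.

\begin{lemma}\label{page}
Let $h$ be a leg, $\ell=\ell(h)$ and $S=\bigoplus_{g\in\cL}S_g$. The space $\Ext^*_\Gamma(H_{\rho h},S)$ is spanned by one class $\delta\in\Ext^{\ell-1}_\Gamma(H_{\rho h},S_{h^+})$.
\begin{enumerate}
\item If $h$ is not pendant, then $\delta$ restricts to zero on $S_h$. It lifts to a class $\sigma_h\in\Ext^{\ell-1}_\Gamma(U_h,S_{h^+})$, which spans the cokernel of $\Ext^{*-1}_\Gamma(S_h,S)\to\Ext^*_\Gamma(U_h,S)$.
\item If $h$ is pendant, then this cokernel is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $H_{\rho h}=H_{\phi h}$ has the syzygies $H_{\phi^2h},\dots,H_{h^+}$. Only the last of these hooks has a leg as its top, and it is projective. This gives $\delta$. Let $\kappa$ be its restriction to $S_h$, and consider the exact sequence
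\[ \Ext^{n-1}_\Gamma(S_h,S)\to\Ext^n_\Gamma(U_h,S)\to\Ext^n_\Gamma(H_{\rho h},S)\to\Ext^n_\Gamma(S_h,S). \]
Since $H_h$ is the projective cover of $S_h$, the second term is $\Ext^{n+1}_\Gamma(S_h,S)$. The first map is then multiplication by a class $z\in\Ext^2_\Gamma(S_h,S_h)$ of defect $0$. So in degrees below $\ell$, the space $\Ext^*_\Gamma(S_h,S)$ is spanned by powers of $z$. The defect of $\kappa$ is $(\ell-1)-2(w(h)-1)=d(h)+1$. If $h$ is not pendant this is positive, so $\kappa=0$ and (1) follows.

Let $h$ be pendant. The $\rho$-orbits of its page are the vertices of a plane tree, whose edges are the vertices of the page other than $h$. This tree has one face, so all hooks of the page have finite projective dimension. Root the tree at $h$. Each simple module of the page is the top of a hook whose other composition factors are its children. By induction from the leaves, $S_h$ has finite projective dimension. Hence multiplication by $z$ is not injective. So $\kappa\ne0$, and (2) follows.
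\end{proof}

For a $\Lambda$-module $Y$ and $n\in\mathbb Z$, put $E^n(X)=\sHom(\Omega^nX,Y)$ and $V^n_v=E^n(S_v)$. For a leg $h$ of $v$, the classes of \eqref{hooks} induce maps
\[ a_h\colon V_v^{n-1}\to E^n(U_h),\qquad b_h\colon E^n(U_h)\to V_v^{n+1},\qquad z_h=b_ha_h . \]
By \eqref{AR}, the sequence $V_v^{n-1}\to\bigoplus_hE^n(U_h)\to V_v^{n+1}$ is exact in the middle. By \eqref{hooks}, $b_h$ is injective on $E^n(U_h)$ exactly when $V^n_v\to E^n(H_h)$ is onto. Also, the kernel of $a_h$ on $V_v^n$ is the image of $E^n(H_{\rho h})$.

\begin{lemma}\label{kernels}
Let $h$ be a leg of $v$.
\begin{enumerate}
\item If $h$ is not pendant and $b_{h^+}$ is injective on $E^{n-\ell(h)+1}(U_{h^+})$, then $a_h$ is injective on $V^n_v$.
\item Each element of $\ker b_h$ is $a_h\xi$ for some $\xi$ with $a_g\xi=0$ for all legs $g\ne h$ of $v$.
\item Any such $\xi$ equals $z_g\xi'$ for some leg $g$ and some $\xi'\in\ker a_h$.
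\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $E^n(H_{\rho h})=E^{n-\ell(h)+1}(H_{h^+})$ consists of multiples of $\delta$, and these restrict to zero by Lemma \ref{page}. Part (2) is exactness in the middle.

(3) The composite $H_g\to S_v\to H_{\rho g}$ factors through the projective cover of $H_{\rho g}$. Hence $\ker a_g\subseteq\operatorname{im}b_g$. Choose two legs $g,g'$ different from $h$ and write $\xi=b_g\eta=b_{g'}\eta'$. By exactness there is $\xi'$ with $a_g\xi'=\eta$, $a_{g'}\xi'=-\eta'$ and $a_h\xi'=0$.
\end{proof}

\begin{lemma}\label{recursion}
Let $n_0\ge0$, and suppose that all $b_h$ are injective on $E^n(U_h)$ for $n>n_0$. Let $\varepsilon\colon Y'=\Hom_\Lambda(\Gamma,\Omega^{-n_0}Y)\to\Omega^{-n_0}Y$ be the counit. For every $\Gamma$-module $W$ and all $n\ge n_0$,
\[ E^n(W)=\varepsilon\cdot\Ext^{n-n_0}_\Gamma(W,Y')+\sum_{0\le i<n-n_0}\ \sum_{h\in\cL}V^{n-i}_{v(h)}\cdot\Ext^i_\Gamma(W,S_h). \]
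\end{lemma}

\begin{proof}
For $n=n_0$ this is adjunction. For $n>n_0$ take a projective presentation $0\to W_1\to P\to W\to0$ over $\Gamma$ in which $P$ is a projective cover. By hypothesis, $E^n(P)$ is spanned by elements that factor through maps $P\to S_h$, and these maps factor through $W$. So, modulo the terms with $i=0$, every element of $E^n(W)$ comes from $E^{n-1}(W_1)$. Apply induction to $W_1$.
\end{proof}

We also need the following observation about simple modules $S$ and $S'$ over a symmetric algebra, and a non-invertible stable map $z\colon\Omega^2S\to S$:
\begin{equation}\label{negative}
\text{every class in $\sHom(\Omega^iS,S')$ with $i<0$ is killed by a power of $z$.}
\end{equation}
Indeed, for $i=-2$ the product with $z$ is a non-invertible map between simple modules. For $i=-1$ a non-zero class is the connecting map of an Auslander--Reiten triangle.

\begin{proposition}\label{torsionfree}
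Let $Y$ be the simple module at a junction and let $n\ge0$. Then $b_h$ is injective on $E^n(U_h)$ for every leg $h$, and $a_h$ is injective on $V^n_{v(h)}$ for every leg $h$ that is not pendant. Moreover, the modules $\Omega^iS_v$ with $i\in\mathbb Z$ and $v\in J$ are pairwise non-isomorphic.
\end{proposition}

\begin{proof}
We use induction on $n$. Every map $H_h\to Y$ factors through the top, so $b_h$ is injective on $E^0(U_h)$.

Assume the claim for the $b_h$ up to degree $n$. If $n<\ell(h)-1$, then $E^n(H_{\rho h})=0$. Otherwise Lemma \ref{kernels}(1) applies. This proves the claim for the $a_h$ in degree $n$.

Now let $\xi\in V^n_v$ be killed by all $a_g$ with $g\ne h$. If one of these legs is not pendant, then $\xi=0$. Otherwise $h$ is not pendant, and $\xi=z_g\xi'$ with $\xi'\in V_v^{n-2}$ and $a_h\xi'=0$. For $n\ge2$ we get $\xi'=0$ by induction. For $n<2$ we get $z_g\xi'=0$ as in \eqref{negative}. So $b_h$ is injective in degree $n+1$.

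Finally, $z_h$ is not nilpotent if $h$ is not pendant. By \eqref{negative} there is therefore no isomorphism $\Omega^iS_v\to S_u$ with $i<0$.
\end{proof}

\section{The Auslander--Reiten components of the junctions}

We now describe the stable Auslander--Reiten components that contain the modules $\Omega^iS_v$ with $v\in J$. We call these modules the \emph{junction modules}.

An indecomposable $X$ is a \emph{branch vertex} if $\alpha(X)\ge3$. Let $X_1$ be an indecomposable summand of the middle term ending at $X_0$. As long as $\alpha(X_i)=2$, define $X_{i+1}$ by the Auslander--Reiten triangle
\[ \tau X_i\to X_{i+1}\oplus\tau X_{i-1}\to X_i\to . \]
The sequence $X_1,X_2,\dots$ is the \emph{arm} of $X_0$ through $X_1$. It is infinite, or stops at a module with $\alpha=1$, or stops at a branch vertex.

\begin{lemma}\label{arms}
Let $h$ be a leg of $v$ that does not lie in a bridge. The arm of $S_v$ through $\Omega U_h$ contains no branch vertex. It is infinite if $h$ is not pendant. It has length at least two if $h$ is pendant and its page has more than one arrow.
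\end{lemma}

\begin{proof}
Take $Y=S_v$, and give $\eta\in E^n(U_g)$ the defect of $b_g\eta$. Lemma \ref{recursion} applies with $n_0=0$, and $Y'$ is a sum of simple modules at legs. With Lemma \ref{page} it gives, for every leg $g$ and $n\ge0$,
\[ E^n(U_g)=a_gV^{n-1}_{v(g)}+V_{v(g^+)}^{n-\ell(g)+1}\sigma_g . \]
The last term is absent if $g$ is pendant or $n<\ell(g)-1$. The map $a_g$ preserves defects and $\sigma_g$ adds $d(g)\ge0$. For $u\in J$ and $n\ge 0$, no element of $V_u^{n+1}$ is invertible, so $V_u^{n+1}=\sum_gb_gE^n(U_g)$. By induction all $V^n_u$ with $n\ge0$ have non-negative defects. Hence $a_h$ is onto in defect zero.

We work with graded modules, where $\tau$ is $\Omega^2$ with degrees lowered by one. Let $\gamma(X)$ be the dimension of the space of stable maps $X\to S_v$ of degree zero. Put $X_0=S_v$, $X_1=\Omega U_h$ and $c_m=\gamma(\tau^mX_1)-\gamma(\tau^mX_0)$. We have just seen that $c_m\le0$ for $m\ge0$. Equality holds whenever $a_h$ is injective on $V_v^{2m}$, and so whenever $h$ is not pendant or $2m<\ell(h)-1$. In particular $\gamma(X_1)=1$.

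The function $\gamma$ is subadditive on all Auslander--Reiten triangles. It is additive on those whose end terms are not junction modules, and so on those with $\alpha\le2$. Suppose that the arm has reached $X_m$. Let $X_{m+1}$ be the complement of $\tau X_{m-1}$ in the middle term ending at $X_m$. Additivity along the arm gives $\gamma(\tau X_m)-\gamma(\tau X_{m-1})=c_m$. Therefore, by induction,
\[ \gamma(X_{m+1})\le\gamma(X_m)+c_m\le1, \]
and the first inequality is an equality if $\alpha(X_m)\le2$.

We claim that $\gamma(W)\ge1$ for each indecomposable summand $W$ of $X_{m+1}$. Let $s_i\colon\tau X_{i-1}\to X_i$ be the component of the first map in the triangle ending at $X_{i-1}$. Choose the triangle ending at $X_i$ so that $s_i$ is a component of its second map. Suppose that the composite $W\to X_m\to\dots\to X_0$ is zero. By exactness, $W\to X_1$ factors through $s_1$, then $W\to X_2$ factors through $s_2$, and so on. So $W\to X_m$ factors through $s_m$. This is impossible, because both maps are components of one minimal right almost split map.

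Hence $X_{m+1}$ is zero or indecomposable, and it is non-zero as long as $c_0=\dots=c_m=0$. A pendant page with $e$ arrows has $\ell(h)=2e+1$, so the lemma follows.
\end{proof}

\begin{lemma}\label{bridges}
The middle term ending at $S_v$ has a direct summand $\bigoplus_hY_h$, indexed by the legs of $v$ that lie in bridges, such that each $Y_h$ is indecomposable and the arm through it stops at a junction module.
\end{lemma}

\begin{proof}
We first reduce to finite global dimension. Give the arrows of $\Lambda$ positive integer degrees such that all the cycles have the same degree $N$. Let $\nabla$ be the full subcategory of the associated $\mathbb Z$-covering on the vertices $(u,i)$ with $0\le i<N$. The covering is the repetitive category of $\nabla$, compare \cite{C}, and $\nabla$ is almost gentle without oriented cycles. So the graded stable category is $\Db(\nabla)$. The vertex $(u,i)$ has the same valency as $u$, and bridges lift to bridges. We may thus replace $A$ by $\nabla$ and argue in $\Db(A)$.

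Model the bridges by the graded quivers of Lemma \ref{chain} and the other pages by their cobar constructions. Gluing gives a free dg category $\cE$ whose perfect derived category is $\Db(A)$. Call the arrows of the bridges \emph{free}. They are closed and occur in no differential. Path length gives $\cE$ a positive grading, and $\cE$ has finite dimensional cohomology. So the endomorphism ring of each representable module $P_x$ is local, and its residue map is the augmentation.

Let $K_x$ be the one-dimensional $\cE$-module at $x$ and let $I_x=\nu P_x$. The composite $P_x\to K_x\to I_x$ is the connecting map of the Auslander--Reiten triangle ending at $P_x$. Hence the middle term of this triangle is the fibre of
\[ \psi\colon(I_x/K_x)[-1]\to K_x\to(\rad P_x)[1]. \]
Up to shifts, each free arrow $a\colon y\to x$ splits off a summand $P_y$ of $\rad P_x$, and each free arrow $x\to y'$ splits off a summand $I_{y'}$ of $I_x/K_x$.

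Modify the action of $a$ on $I_x\oplus P_y$ by adding the map $f\mapsto f(1_x)1_y$. Since $a$ is free, the result is a dg module. It is an extension of $I_x$ by $P_y$ whose restriction to $K_x$ has the class $K_x\to P_y[1]$. So the component of $\psi$ into $P_y[1]$ vanishes. Dually, the component out of $I_{y'}[-1]$ vanishes.

Thus the sum of the $P_y$ and the $\tau P_{y'}$, suitably shifted, is a summand of the middle term. If $x$ is an inner vertex of a bridge, these two objects form the whole middle term. So each bridge gives an arm that runs along its quiver to the junction at the other end.
\end{proof}

By Riedtmann's theorem \cite{Rie}, a stable component is covered by $\mathbb Z\Delta$ for a tree $\Delta$, whose edges we count with their multiplicities. We call the component \emph{wild} if the adjacency matrix of some finite connected subgraph of $\Delta$ has spectral radius greater than $2$. Otherwise $\Delta$ is Dynkin, Euclidean, $\mathbb A_\infty$, $\mathbb A^\infty_\infty$ or $\mathbb D_\infty$ \cite{HPR}.

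\begin{proposition}\label{components}
Every branch vertex in the component of a junction module is a junction module. If $A$ has no forks, then this component is wild.
\end{proposition}

\begin{proof}
The middle term ending at $S_v$ has one summand for each leg. Lemmas \ref{arms} and \ref{bridges} provide summands of two mutually exclusive kinds, so together they account for all of them. Hence every arm of a junction module either has no branch vertex or stops at a junction module. This proves the first claim.

Since $v$ has a leg that is not pendant, $\Delta$ is infinite or has two branch vertices. If the component is not wild, then $\Delta$ is $\mathbb D_\infty$ or $\widetilde{\mathbb D}_n$ with $n\ge5$. In that case $\alpha(S_v)=3$ and two arms of $S_v$ consist of a single module with $\alpha=1$. By the two lemmas, $v$ is a fork.
\end{proof}

\section{Wild components}

In this section $A$ has no forks. We show that every wild component contains a junction module.

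\begin{lemma}\label{growth}
Let $X$ be a branch vertex of a wild component. There are finitely many modules $X_a$ and constants $c>0$ and $\theta>1$ with the following property. Suppose that $0\ne\xi\in\sHom(X,Y)$ vanishes on two indecomposable summands of the middle term ending at $X$. Then there are subspaces
\[ Z(a,t)\subseteq\sHom(\Omega^{-t}X_a,Y)\quad\text{with}\quad\sum_a\dim Z(a,t)\ge c\,\theta^t\quad\text{for all }t\ge0 . \]
If $\xi$ vanishes on all non-retractions, then the elements of $Z(a,t)$ vanish on all maps from indecomposables outside the component.
\end{lemma}

\begin{proof}
Choose a finite subtree of $\Delta$ with spectral radius $\mu>2$ that contains the vertex $o$ of $X$ and all its neighbours. Let $m_{ab}$ be the edge multiplicities and let $p$ be a positive eigenvector for $\mu$. Define $\theta>1$ by $\theta+\theta^{-1}=\mu$. Since $\tau=\Omega^2$, the corresponding modules of the component can be written as $X(a,t)=\Omega^{-t}X_a$, where $t$ has the parity of the distance from $o$ to $a$ and $X(o,0)=X$. For the other parity we put $Z(a,t)=0$.

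Choose bases of irreducible maps $X(b,-1)\to X(a,0)$, using the given ones for $a=o$. We call these maps arrows. Inductively, extend the arrows that start at $X(a,t-1)$ to an Auslander--Reiten triangle
\[ X(a,t-1)\to\bigoplus_bX(b,t)^{m_{ab}}\oplus R\to X(a,t+1)\to . \]
This defines the arrows that end at $X(a,t+1)$.

Let $Z(o,0)=K\xi$ and $Z(a,0)=0$ for $a\ne o$. Let $Z(b,-1)$ be spanned by the composites of $\xi$ with arrows. For $t\ge0$, let $Z(a,t+1)$ consist of the maps that vanish on $R$ and whose composites with all arrows lie in the spaces $Z(b,t)$. Then $Z(a,t+1)$ maps onto the kernel of $\bigoplus_bZ(b,t)^{m_{ab}}\to Z(a,t-1)$. So $G_t=\sum_ap_a\dim Z(a,t)$ satisfies $G_{t+1}\ge\mu G_t-G_{t-1}$, that is,
\[ G_{t+1}-\theta^{-1}G_t\ge\theta\,(G_t-\theta^{-1}G_{t-1}). \]
We have $G_0=p_o$, and $p_b\ge p_o/\mu$ for each neighbour $b$ of $o$. Since $\xi$ kills two arrows, $G_{-1}\le(\mu-2/\mu)p_o$. As $\mu-2/\mu<\theta$, the lower bound follows.

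The last claim follows by induction on $t$, because a non-retraction into $X(a,t+1)$ factors through the middle term.
\end{proof}

\begin{corollary}\label{late}
Let $Y$ be any module. For all large $n$, the maps $b_h$ are injective on $E^n(U_h)$, and $z_h$ is injective on $V^n_{v(h)}$ if $h$ is not pendant.
\end{corollary}

\begin{proof}
Suppose that $b_h$ is not injective in degree $n+1$. By Lemma \ref{kernels}(2), there is a non-zero map $S_v\to\Omega^{-n}Y$ that vanishes on two summands of the middle term. The component of $S_v$ is wild by Proposition \ref{components}. Lemma \ref{growth} with $t=n$ gives $\sum_a\dim\sHom(X_a,Y)\ge c\,\theta^n$, which bounds $n$. The second claim follows from Lemma \ref{kernels}(1).
\end{proof}

Let $[\cN]$ be the ideal of stable maps that factor through a sum of junction modules.

\begin{proposition}\label{key}
For all modules $X$ and $Y$ we have $\dim\sHom(\Omega^nX,Y)/[\cN]=O(n)$.
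\end{proposition}

\begin{proof}
Write $V^t_v(X)=\sHom(\Omega^tS_v,X)$. For each junction $v$, fix a leg $h$ that is not pendant and put $z=z_h$. Choose $n_0$ such that Corollary \ref{late} holds from degree $n_0$ on, both for $Y$ and for the module $DX$ over $T(A^{\rm op})$. Serre duality identifies $V_v^t(X)$ with the dual of $V_v^{-t-1}(DX)$. So $z\colon V_v^{t-2}(X)\to V_v^t(X)$ is onto for $t<-n_0$. Let $n$ be large and put $m=\lfloor n/2\rfloor$.

\emph{Step 1.} A map $f\colon\Omega^nX\to Y$ induces maps $f_t\colon V^t_v(X)\to V_v^{t+n}(Y)$ that commute with $z$. Let $t$ be $-m-1$ or $-m-2$. Choose $t_0\in\{-n_0,-n_0-1\}$ and $t_1\in\{n_0-n,n_0-n+1\}$ with the parity of $t$.

Since $z$ is injective on the target, $f_t$ vanishes on the kernel of the power of $z$ that maps $V_v^t(X)$ to $V_v^{t_0}(X)$. Since $z$ is surjective on the source, the image of $f_t$ lies in the image of $V_v^{t_1+n}(Y)$ under a power of $z$. Both $V_v^{t_0}(X)$ and $V_v^{t_1+n}(Y)$ have dimension bounded independently of $n$. So on a subspace of bounded codimension, all these maps $f_t$ vanish. It suffices to consider $f$ in this subspace.

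\emph{Step 2.} Represent $f$ by a homomorphism $\Omega^mX\to\Omega^{m-n}Y$ of modules without projective summands. These are $\overline\Lambda$-modules. By Step 1 and Serre duality, $f$ induces zero on $\Hom(-,S_v)$ and on $\Ext^1_\Lambda(-,S_v)$ for all $v\in J$. Hence it induces zero on $\Ext^1_{\overline\Lambda}(-,S_v)$.

Let $Q_1\to Q_0$ be a minimal projective presentation of $\Omega^{m-n}Y$ over $\overline\Lambda$. Let $Q_i^\flat$ be the kernel of the projection of $Q_i$ onto the part of its top that lies at the junctions. As $\rad\overline\Lambda=\rad\Gamma$, the restriction $Q_1^\flat\to Q_0^\flat$ is a map of $\Gamma$-modules. Let $W$ be its cokernel. A lift of $f$ to minimal presentations takes values in $Q_0^\flat$ and $Q_1^\flat$. So $f$ factors through the $\Gamma$-module $W$.

\emph{Step 3.} By Lemma \ref{recursion}, the factor $W\to\Omega^{m-n}Y$ is congruent modulo $[\cN]$ to $\varepsilon\zeta$ with $\zeta\in\Ext_\Gamma^{n-m-n_0}(W,Y')$. Dually, the factor $\Omega^mX\to W$ is congruent to $\zeta'\varepsilon'$ with $\zeta'\in\Ext_\Gamma^{m-n_0}(X',W)$. Here $\varepsilon'\colon\Omega^{n_0}X\to X'$ is a fixed map to a fixed $\Gamma$-module. Hence $f$ lies in
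\[ \varepsilon\cdot\Ext_\Gamma^{n-2n_0}(X',Y')\cdot\varepsilon'+[\cN], \]
and Lemma \ref{linear} completes the proof.
\end{proof}

We can now recognise the junctions in the stable category.

\begin{theorem}\label{rigidity}
Let $A$ be an almost gentle algebra without forks that is not a star. The branch vertices of the wild stable components of $T(A)$ are exactly the modules $\Omega^iS_v$ with $i\in\mathbb Z$ and $v\in J$. These modules are pairwise non-isomorphic.
\end{theorem}

\begin{proof}
If $J$ is empty, then $T(A)$ is special biserial and has no branch vertices \cite{BR}. Otherwise, by Propositions \ref{torsionfree} and \ref{components}, it remains to show that every wild component contains a junction module.

Suppose that one does not. Let $X$ be a branch vertex in it, and apply Lemma \ref{growth} to the connecting map $\xi\colon X\to\Omega X$ of the Auslander--Reiten triangle. Serre duality identifies $\sHom(\Omega^{-t}X_a,\Omega X)$ with the dual of $\sHom(\Omega^tX,X_a)$, and $Z(a,t)$ annihilates $[\cN]$. Hence $\sum_a\dim\sHom(\Omega^tX,X_a)/[\cN]\ge c\,\theta^t$. This contradicts Proposition \ref{key}.
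\end{proof}

\section{The derived equivalence classification}

We are ready to state and prove the main result.

\begin{theorem}\label{main}
Let $A$ and $B$ be connected almost gentle algebras without forks. Then $A$ and $B$ are derived equivalent if and only if there exist
\begin{enumerate}
\item a bijection $h\mapsto h'$ from the legs of $A$ to the legs of $B$ that respects the division into junctions,
\item a slide $n$ for $A$ and a function $m\colon J\to\mathbb Z$, and
\item a derived equivalence $G\colon\Db(B')\to\Db(A')$ between the gentle algebras,
\end{enumerate}
such that $G(S_{h'})\cong\nu^{n(v)}S_h[m(v)]$ for every junction $v$ of $A$ and every leg $h$ of $v$.
\end{theorem}

\begin{proof}
Given these data, $G$ induces an equivalence $\Db(B)\simeq\cC(S^n)$, and Proposition \ref{sliding} applies. Conversely, let $F\colon\Db(B)\to\Db(A)$ be an equivalence.

Suppose first that one of the algebras, say $A$, is a star. Then $\Db(A)\simeq\Db(K\Delta)$ for a star-shaped tree $\Delta$, by Lemma \ref{chain}. The components of this category that contain a branch vertex are of the form $\mathbb Z\Delta$ \cite{H,Rin}. So $B$ has a junction, and all its arms are finite and contain no further branch vertex. By Lemmas \ref{arms} and \ref{bridges}, $B$ is a star. Its tree is also $\Delta$, so Lemma \ref{chain} provides $G$ with $n=m=0$.

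Now suppose that neither algebra is a star, and extend $F$ to the stable categories. By Theorem \ref{rigidity} there are a bijection $v\mapsto v'$ between the junctions and integers $n(v)$ and $m(v)$ such that
\[ F(S_{v'})\cong\nu^{n(v)}S_v[m(v)]\quad\text{in }\cS_A . \]
We check that $n$ is a slide.

The required inequality is trivial for a pendant leg, since then $h^+=h$. Let $h$ be any other leg, and put $v=v(h)$ and $u=v(h^+)$. The class $\sigma_h$ is non-zero over $\Lambda$, because it restricts to $\delta$. By Proposition \ref{torsionfree}, the class $b_h\sigma_h\in\Hom^*(\nu^{r(h)}S_v,S_u)$ is not killed by any power of $z_h$. Under $F^{-1}$ it becomes a class in
\[ \Hom^*(\nu^{s}S_{v'},S_{u'}),\qquad s=r(h)+n(u)-n(v). \]
By \eqref{negative}, this class lies in $\Ext^i_{T(B)}(S_{v'},S_{u'})$ for some $i\ge0$. Since $T(B)$ is non-negatively graded, $s\ge0$.

Let $v$ be anchored. Then $\Ext^i_A(S_v,S_v)\ne0$ for infinitely many $i$. Multiply these classes by powers of $z_h$, for a leg $h$ of $v$ that is not pendant. For each $s\ge0$ we find that $\Hom(\nu^sS_v,S_v[i])\ne0$ for arbitrarily large $i$. By Serre duality, for each $s\ge1$ we have $\Hom(S_v,\nu^sS_v[-i])\ne0$ for arbitrarily large $i$. This cannot happen between two objects of $\Db(A)$. As both $S_v$ and $\nu^{n(v)}S_v$ lie in $\Db(A)$, it follows that $n(v)=0$.

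So $n$ is a slide. Put $M_h=S_h^n[m(v(h))]$. Proposition \ref{sliding} and $F^{-1}$ give an equivalence $\cC(M)\simeq\Db(B)$ that takes $S_v$ to $S_{v'}$. Proposition \ref{cutting} now provides the bijection of legs and $G$.
\end{proof}

Let $\Sigma$ be the marked surface of $A'$, with its line field. In the model of \cite{OPS}, each $S_h$ is a graded boundary segment, and $\nu$ moves a boundary segment to the next one. The \emph{branched surface} of $A$ is obtained from $\Sigma$ by identifying, for each junction, the segments of its legs. A slide $n$ changes it by using the graded segments $S_h^n$ instead.

An \emph{isomorphism} of branched surfaces is an orientation preserving diffeomorphism of the marked surfaces, together with a homotopy between the line fields. It has to take legs to legs and junctions to junctions, and to preserve the gradings of the legs up to one shift for each junction.

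\begin{corollary}\label{surface}
Two connected almost gentle algebras without forks are derived equivalent if and only if the branched surface of one is isomorphic to a slide of the branched surface of the other.
\end{corollary}

\begin{proof}
By \cite{APS}, the tilting objects of $\Db(A')$ are the graded admissible dissections of $\Sigma$ in which all angles have degree zero. The endomorphism ring of such an object is the gentle algebra of the dissection, and its line field is homotopic to that of $\Sigma$. So an equivalence $G$ gives a diffeomorphism, with a homotopy of line fields, that takes the graded dissection of $B'$ to that of $G(B')$. Conversely, every such diffeomorphism gives an equivalence. The graded segment $S_{h'}$ is determined by its morphisms from the arcs of the dissection. So the two maps have the same effect on it, and Theorem \ref{main} applies.
\end{proof}

Recall from \cite[Section 5]{GS} that an admissible cut of $T(A)$ consists of one arrow from each of its cycles, and that deleting these arrows gives an almost gentle algebra with the same trivial extension. Let $C_0$ be the cut that gives $A$, and let $1_C$ denote the indicator function of a cut $C$.

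\begin{corollary}\label{cuts}
Suppose that every vertex of $A$ is a junction. The almost gentle algebras without forks that are derived equivalent to $A$ are exactly the algebras of the cuts $C$ of $T(A)$ such that
\[ 1_C(a)-1_{C_0}(a)=n(t(a))-n(s(a))\quad\text{for all arrows }a\colon s(a)\to t(a) \]
for some function $n\colon Q_0\to\mathbb Z$ that vanishes on the anchored vertices.
\end{corollary}

\begin{proof}
Here $\ell(h)=1$, $h^+=\rho h$ and $r(h)=1_{C_0}(\alpha_h)$ for all $h$. Let $B$ and $G$ be as in Theorem \ref{main}. Then $B'$ has as many vertices as legs, so every vertex of $B$ is a junction. Since $G$ commutes with $\nu$, Lemma \ref{boundary} gives $(h')^+=(h^+)'$ and $r(h')=r(h)+n(v(h^+))-n(v(h))$. So $B$ is the algebra of a cut as stated.

Conversely, given $C$, the function $n$ is a slide. On each page, use Lemma \ref{chain} with a single leg $h$ to choose $G$ with $G(S_{h'})=S^n_h[n(v(h))]$. By Lemma \ref{boundary}(1), the same formula then holds for the other legs of the page.
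\end{proof}

\begin{remark}
The absence of forks is used only to prove wildness in Proposition \ref{components}. So Theorem \ref{main} also holds if each fork is joined by a bridge to a junction that is not a fork, because the tree class then properly contains a diagram $\widetilde{\mathbb D}_n$. Apart from algebras of type $\mathbb D_n$ and $\widetilde{\mathbb D}_n$, any other fork lies in a component of tree class $\mathbb D_\infty$, where Lemma \ref{growth} does not apply.
\end{remark}

\begin{question}
Does Corollary \ref{surface} extend to all almost gentle algebras if the remaining forks are treated as orbifold points of the pages, as for skew-gentle algebras?
\end{question}

\begin{examples}
1) Take a maximal path $u\to v\to w$. Attach $3$, $4$ and $5$ further arrows to $u$, $v$ and $w$ respectively, each ending at a new leaf, and let all other paths of length two be zero. The junctions have different valencies, so a bijection as in Theorem \ref{main} must fix each of them. It must also preserve the map $h\mapsto h^+$, which is reversed in the opposite algebra. Hence this tree algebra is not derived equivalent to its opposite, although the two have the same Coxeter polynomial.

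2) Consider the quiver with $p\ge1$ loops at a vertex $1$, with $q\ge1$ loops at a vertex $2$, and with one arrow between the two vertices. Let $A$ and $B$ be the algebras with radical square zero given by the two orientations of this arrow. They are cuts of the same trivial extension, and the cuts differ by a function $n$ with $n(1)\ne n(2)$. So their repetitive algebras are isomorphic. Both vertices are anchored, so by Corollary \ref{cuts} the algebras are not derived equivalent if $p\ne q$. Examples of this phenomenon among triangular matrix algebras were given by Ladkani \cite{L}.
\end{examples}

\begin{thebibliography}{99}

\bibitem{APS} C. Amiot, P.-G. Plamondon and S. Schroll, \emph{A complete derived invariant for gentle algebras via winding numbers and Arf invariants}, Selecta Math. 29 (2023); arXiv:1904.02555.

\bibitem{AZ} T. Aoki and Y. Zhang, \emph{Mutation of Brauer configuration algebras}, arXiv:2403.14134.

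\bibitem{AH} I. Assem and D. Happel, \emph{Generalized tilted algebras of type $A_n$}, Comm. Algebra 9 (1981).

\bibitem{BD} I. Burban and Y. Drozd, \emph{On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems}, arXiv:1706.08358.

\bibitem{BR} M. C. R. Butler and C. M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987).

\bibitem{CX} P. Chen and B. Xing, \emph{A characterisation of almost gentle algebras}, arXiv:2611.20135.

\bibitem{C} X.-W. Chen, \emph{Graded self-injective algebras ``are'' trivial extensions}, J. Algebra 322 (2009).

\bibitem{DK} T. Dyckerhoff and M. Kapranov, \emph{Triangulated surfaces in triangulated categories}, J. Eur. Math. Soc. 20 (2018).

\bibitem{GR} C. Gei\ss\ and I. Reiten, \emph{Gentle algebras are Gorenstein}, Fields Inst. Commun. 45 (2005).

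\bibitem{GG} R. Gordon and E. L. Green, \emph{Graded Artin algebras} and \emph{Representation theory of graded Artin algebras}, J. Algebra 76 (1982).

\bibitem{GS} E. L. Green and S. Schroll, \emph{Almost gentle algebras and their trivial extensions}, Proc. Edinb. Math. Soc. 62 (2019); arXiv:1603.03587.

\bibitem{Gr} J. A. Green, \emph{Walking around the Brauer tree}, J. Austral. Math. Soc. 17 (1974).

\bibitem{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).

\bibitem{H} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, 1988.

\bibitem{HPR} D. Happel, U. Preiser and C. M. Ringel, \emph{Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules}, Lecture Notes in Math. 832, 1980.

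\bibitem{Ke} O. Kerner, \emph{Tilting wild algebras}, J. London Math. Soc. 39 (1989).

\bibitem{Kr} H. Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. 141 (2005).

\bibitem{L} S. Ladkani, \emph{Derived equivalences of triangular matrix rings arising from extensions of tilting modules}, Algebr. Represent. Theory 14 (2011).

\bibitem{LP} Y. Lekili and A. Polishchuk, \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. 376 (2020).

\bibitem{O} S. Opper, \emph{On auto-equivalences and complete derived invariants of gentle algebras}, arXiv:1904.04859.

\bibitem{OPS} S. Opper, P.-G. Plamondon and S. Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659.

\bibitem{Ri1} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).

\bibitem{Ri2} J. Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. 43 (1991).

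\bibitem{Rie} C. Riedtmann, \emph{Algebren, Darstellungsk\"ocher, \"Uberlagerungen und zur\"uck}, Comment. Math. Helv. 55 (1980).

\bibitem{Rin} C. M. Ringel, \emph{Finite dimensional hereditary algebras of wild representation type}, Math. Z. 161 (1978).

\bibitem{SZ} J. Schr\"oer and A. Zimmermann, \emph{Stable endomorphism algebras of modules over special biserial algebras}, Math. Z. 244 (2003).

\bibitem{T} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\end{thebibliography}

\end{document}
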